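\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbb G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bs}{\boldsymbol}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\Td}{\operatorname{Td}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\title[False theta functions of arbitrary rank and Jacobi forms]{False theta functions of arbitrary rank and Jacobi forms of negative definite matrix index}
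\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Kaszian, Milas, and Zwegers showed that the false theta functions attached to $A_2$ and $p=2$ are Fourier coefficients of a meromorphic Jacobi form of negative definite matrix index. We prove this for every simply-laced root system and every $p\geq2$. In rank $r$ our Jacobi form has $2r+2$ elliptic variables and its poles lie on torsion hyperplanes. Outside the previously known cases, any such form needs at least $2r$ variables. The natural generating function in $r$ variables is a quasi-Jacobi form, and we determine its exact depth. This answers a question of Creutzig.
\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Fourier coefficients of a holomorphic Jacobi form are, up to powers of $q$, modular forms \cite{EZ}. When poles are allowed, the sign of the index matters. Positive index leads to mock modular forms \cite{DMZ,Zw} and negative index to false theta functions \cite{BCR,BRZ}. This paper concerns an inverse problem in several variables: given a family of higher rank false theta functions, we look for one Jacobi form that produces all of them.

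Let $\Phi$ be an irreducible simply-laced root system of rank $r$ in a Euclidean space $V$, with $(\alpha,\alpha)=2$ for all roots. We write $\Phi^+$, $W$, $\rho$, $Q$, and $P$ for the positive roots, the Weyl group, the Weyl vector, the root lattice, and the weight lattice. Throughout, $e(x):=e^{2\pi ix}$ and $q:=e(\tau)$ with $\tau\in\mathbb H$. For $\nu\in P$, define integers $m(\nu,\mu)$ by
\[
\chi_\nu(z):=\frac{\sum_{w\in W}\sgn(w)e((w\nu,z))}{\sum_{w\in W}\sgn(w)e((w\rho,z))}=\sum_{\mu\in P}m(\nu,\mu)e((\mu,z))\qquad(z\in V_\C).
\]
For an integer $p\geq2$, Bringmann and Milas \cite{BM} studied
\[
F(z;\tau):=\sum_{\nu\in\rho+Q}\chi_\nu(z)\,q^{\frac p2\left|\nu-\frac\rho p\right|^2}.
\]
After division by $\eta(\tau)^r$, where $\eta$ is Dedekind's function, this is the character of the logarithmic $W$-algebra of Feigin and Tipunin \cite{FT,Su}. Its Fourier coefficients are the false theta functions
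\[
\G_\mu(\tau):=\sum_{\nu\in P}m(\nu,\mu)\,q^{\frac p2\left|\nu-\frac\rho p\right|^2}
\]
with $\mu\in Q$. We allow all $\mu\in P$ and collect these functions in the series
\begin{equation}\label{eq:B}
\cB(z;\tau):=\sum_{\mu\in P}q^{-\frac p2|\mu|^2}\,\G_\mu(\tau)\,e((\mu,z)).
\end{equation}
The main result of Bringmann, Kaszian, Milas, and Zwegers \cite[Theorem 1.1]{BKMZ} is that, for $\Phi=A_2$ and $p=2$, all Fourier coefficients of $F$ are coefficients of a single meromorphic Jacobi form of negative definite matrix index. In our notation, they identify $\cB$, up to an $\eta$-quotient, with the Kac--Wakimoto character \cite{KW} of $\widehat{\mathfrak{sl}}_3$ at level $-\frac32$.

The series \eqref{eq:B} also occurs in physics. Creutzig \cite{C2} obtained $\cB/\eta^{2r}$ as the character of a vertex algebra and matched it, in type $A$, with the Schur index of an Argyres--Douglas theory proposed in \cite{BN}. His first question in \cite[Section 1]{C2} is whether this character always continues to a meromorphic Jacobi form, as it does for $A_1$ \cite{C1}. To our knowledge, the answer was known only for $A_1$ and for $A_2$ with $p=2$. Later work on the $\G_\mu$ and related series has produced their modular completions \cite{BKMN1,BKMN2}. Quasi-Jacobi forms have appeared in closed formulas for various Schur indices \cite{PP,PY}, and Milas and van Ittersum \cite{MvI} showed that another family of series attached to the classical root systems gives quasi-Jacobi forms of index zero.

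Our first result removes both restrictions from the theorem of \cite{BKMZ} (Theorem \ref{thm:general} is a more general version, which includes non-simply-laced root systems). Jacobi forms are understood to be meromorphic, with poles on torsion hyperplanes, and modular for some congruence subgroup; see Section \ref{sec:theta}.

\begin{theorem}\label{thm:main}
For every $\Phi$ and every $p\geq2$, there are a Jacobi form $f(z,\bs t;\tau)$ of negative definite matrix index in the $2r+2$ variables $(z,\bs t)\in V_\C\times\C^{r+2}$, a vector $\bs\ell$, and a domain of Fourier expansion such that
\begin{equation}\label{eq:main}
\G_\mu(\tau)=q^{\frac p2|\mu|^2}\coeff_{[\mu,\bs\ell]}f(z,\bs t;\tau)
\end{equation}
for all $\mu\in P$. Here $\coeff_{[\mu,\bs\ell]}$ is the coefficient of $e((\mu,z)+\bs\ell\cdot\bs t)$.
\end{theorem}

The auxiliary variables $\bs t$ are explained by the transformation behavior of $\cB$. Let
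\[
d_p:=\#\{\alpha\in\Phi^+:\ p\text{ does not divide the height of }\alpha\}-r .
\]

\begin{theorem}\label{thm:quasi}
The series $\cB$ converges for $\Im(z)/\Im(\tau)$ near $0$ and continues to a meromorphic quasi-Jacobi form of index $-\frac1{2p}(z,z)$, with weights between $r$ and $r+d_p$. Its depth is exactly $d_p$.
\end{theorem}

Since $d_p$ vanishes only in the two known cases, the answer to Creutzig's question is negative in all others. A change of normalization does not help, nor do fewer than $r$ auxiliary variables.

\begin{theorem}\label{thm:sharp}
If $\Phi=A_1$ or $(\Phi,p)=(A_2,2)$, then $\cB$ is a Jacobi form of weight $r$. In every other case the following hold.
\begin{enumerate}
\item No Jacobi form $f$ in $r$ elliptic variables, of any index, satisfies
\[
\G_\mu(\tau)=c(\tau)\,q^{E(\mu)}\coeff_{[\iota(\mu)]}f\qquad(\mu\in Q)
\]
with a function $c$, a rational polynomial $E$ of degree at most two, and an injective affine map $\iota:Q\to\Q^r$. Here $f$ may even have arbitrary poles.
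\item A Jacobi form of negative definite index that satisfies \eqref{eq:main} for all $\mu\in Q$ has at least $2r$ elliptic variables.
\end{enumerate}
\end{theorem}

Thus the least number of variables in these cases is $2r$, $2r+1$, or $2r+2$. We do not decide which.

For the rank two family of \cite{BKMZ} we also obtain a closed formula, valid for all $p$. With $\vartheta(u;\tau):=\sum_{n\in\frac12+\Z}q^{n^2/2}e(n(u+\frac12))$, set
\begin{align*}
\mathcal F(t_1,t_2;\tau)&:=-\frac{i\eta(\tau)^3\vartheta(t_1+t_2;\tau)}{\vartheta(t_1;\tau)\vartheta(t_2;\tau)},\\
\mathcal H(t_1,t_2,t_3,t_4;\tau)&:=\frac1{2\pi i}\left(\partial_{t_1}+\partial_{t_2}-\partial_{t_3}+\partial_{t_4}\right)\big(\mathcal F(t_1,t_2;\tau)\mathcal F(t_3,t_4;\tau)\big).
\end{align*}

\begin{theorem}\label{thm:A2}
Realize $A_2$ in the plane $z_1+z_2+z_3=0$, with $\rho=(1,0,-1)$ and indices read modulo $3$. For every $p\geq2$,
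\[
\cB(z;\tau)=\frac{q^{\frac1p}}9\sum_{a,b=1}^3\mathcal H\left(z_{b+2}-\rho_a\tau,\ z_{b+1}-\rho_a\tau,\ \rho_{a+2}\tau-z_b,\ z_b-\rho_{a+1}\tau;\ p\tau\right).
\]
\end{theorem}

We treat $\cB$ as an indefinite theta series of signature $(r,r)$. Section \ref{sec:theta} contains the required modularity statement. It adapts the criterion of Vign\'eras \cite{Vi} to distributions, and the prototype in signature $(1,1)$ is Kronecker's identity as understood by G\"ottsche and Zagier \cite{GZ}. In Section \ref{sec:proof} we combine it with the known quasi-polynomial formula for Kostant's partition function to prove Theorems \ref{thm:main} and \ref{thm:quasi}. Sections \ref{sec:sharp} and \ref{sec:A2} give the proofs of Theorems \ref{thm:sharp} and \ref{thm:A2}. Section \ref{sec:further} deals with further characters and with the value of $\cB$ at $z=0$.

\section{Quasi-Jacobi forms and indefinite theta functions}\label{sec:theta}

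Let $V=V_\Q\otimes\R$ be a real vector space with a rational structure; lattices are always rational and of full rank. We write $v:=\Im(\tau)$ and $z=y\tau+x$ with $x,y\in V$. A statement holds for \emph{generic} $y$ if it holds outside a locally finite union of affine hyperplanes. Let $M(z)=M(z,z)$ be a rational quadratic form. On functions of $(z,X;\tau)\in V_\C\times V_\C\times\mathbb H$, a matrix $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$ acts by
\[
(\Theta|\gamma)(z,X;\tau):=(c\tau+d)^{-k}e\!\left(-\frac{cM(z)}{c\tau+d}\right)\Theta\!\left(\frac z{c\tau+d},(c\tau+d)X-cz;\frac{a\tau+b}{c\tau+d}\right).
\]
The variable $X$ transforms in the same way as $y$.

\begin{definition}
Let $\cJ_{k,M}$ be the space of polynomials $\Theta$ in $X$, with coefficients meromorphic in $(z,\tau)$, that have the following properties.
\begin{enumerate}
\item For all $\lambda,\lambda'$ in some lattice,
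\begin{equation}\label{eq:ell}
\Theta(z+\lambda\tau+\lambda',X+\lambda;\tau)=q^{-M(\lambda)}e(-2M(\lambda,z))\,\Theta(z,X;\tau).
\end{equation}
\item We have $\Theta|\gamma=\Theta$ for all $\gamma$ in some congruence subgroup.
\item There is a finite product $\Delta$ of functions $\vartheta(l(z);\tau)$, with nonzero rational linear forms $l$, such that for every $\gamma\in\mathrm{SL}_2(\Z)$ the coefficients of $\Delta\cdot(\Theta|\gamma)$ are holomorphic, and are $O(e^{Cv})$ for some $C$ when $v\to\infty$ with $x$, $y$, and $\Re(\tau)$ bounded.
\end{enumerate}
A \emph{Jacobi form} of weight $k$ and index $M$ is an element of $\cJ_{k,M}$ that is independent of $X$. If $\Theta=\sum_k\Theta_k$ is a finite sum with $\Theta_k\in\cJ_{k,M}$, then $\phi(z;\tau):=\Theta(z,0;\tau)$ is a \emph{quasi-Jacobi form} with weights $k$. Its \emph{depth} is the degree of $\Theta$ in $X$.
\end{definition}

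The depth is well defined, because \eqref{eq:ell} gives
\begin{equation}\label{eq:recover}
\Theta(z,-\lambda;\tau)=q^{M(\lambda)}e(2M(\lambda,z))\,\phi(z+\lambda\tau;\tau).
\end{equation}
In suitable coordinates, (1) and (2) are the transformation laws of \cite{BKMZ}. Our quasi-Jacobi forms are those of \cite{vI,OP} that have no additional $E_2$-anomaly. Weights and indices add under multiplication, and derivatives in $X$ map $\cJ_{k,M}$ to $\cJ_{k-1,M}$. As in \cite[\S1]{EZ}, for $\lambda\in V_\Q$ the map
\begin{equation}\label{eq:shift}
\Theta\longmapsto q^{M(\lambda)}e(2M(\lambda,z))\,\Theta(z+\lambda\tau,X+\lambda;\tau)
\end{equation}
preserves $\cJ_{k,M}$. We often omit $\tau$ from the notation.

Now let $V$ have dimension $r$ and a rational inner product. On $U:=V\oplus V$ put
\[
\cQ(\nu,\mu):=\tfrac12\left(|\nu|^2-|\mu|^2\right),
\]
and let $\langle\cdot,\cdot\rangle$ be the bilinear form with $\langle\bs x,\bs x\rangle=2\cQ(\bs x)$. Let $\Box$ be the Laplacian in $\nu$ minus the Laplacian in $\mu$. Fix finitely many rational linear hyperplanes of $U$, called \emph{walls}, none of which contains $0\oplus V$. A \emph{kernel of degree $j\in\N_0$} is a tempered distribution $H$ on $U$ that is homogeneous of degree $j$, satisfies $\Box H=0$, is supported in $\{\cQ\geq0\}$, and agrees with a polynomial on each component of the complement of the walls. We write $H^{[\bs x]}$ for the polynomial that agrees with $H$ near $\bs x$.

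By the support condition, $H_\tau:=He(\tau\cQ)$ is a tempered distribution depending holomorphically on $\tau\in\mathbb H$. We use the Fourier transform $\widehat\psi(\bs x'):=\int_U\psi(\bs x)e(-\langle\bs x,\bs x'\rangle)\,d\bs x$.

\begin{lemma}\label{la:hecke}
For a kernel $H$ of degree $j$ we have $\widehat{H_\tau}=\tau^{-r-j}H_{-1/\tau}$.
\end{lemma}

\begin{proof}
The equation $\Box H=0$ and Euler's identity give
\[
\left(\Box-8\pi^2\cQ\right)H_i=-4\pi(r+j)H_i .
\]
Take a product of Hermite functions in orthonormal coordinates, of total degree $n_1$ in $\nu$ and $n_2$ in $\mu$. It has eigenvalue $-4\pi(n_1-n_2)$ under $\Box-8\pi^2\cQ$ and eigenvalue $i^{n_2-n_1}$ under the Fourier transform. The Hermite expansion of $H_i$ converges in the space of tempered distributions and can only contain terms with $n_1-n_2=r+j$. This proves the claim for $\tau=i$. Homogeneity extends it to the imaginary axis, and holomorphy to $\mathbb H$.
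\end{proof}

\begin{proposition}\label{prop:theta}
Let $H$ be a kernel of degree $j$ and let $\mathcal C\subset U_\Q$ be a coset of a lattice. Then
\[
\Theta_{H,\mathcal C}(z,X;\tau):=\sum_{(\nu,\mu)\in\mathcal C}H^{[\nu,\mu-y]}(\nu,\mu-X)\,q^{\cQ(\nu,\mu)}e((\mu,z))
\]
converges absolutely for generic $y$ and is the restriction of an element of $\cJ_{r+j,M}$, where $M(z)=-\frac12(z,z)$.
\end{proposition}

\begin{proof}
Splitting $\mathcal C$ into smaller cosets, we may assume that $\mathcal C=h\in\Lambda^*/\Lambda$ for an even lattice $\Lambda$. Let $\bs\Theta:=(\Theta_{H,h})_h$.

\emph{Convergence.} For $\bs a\in U$, let $\delta(\bs a)$ be the Euclidean distance from $\Lambda^*+\bs a$ to the walls, and suppose that it is positive. If $\bs x=(\nu,\mu)\in\Lambda^*+\bs a$ and $H^{[\bs x]}\neq0$, then the ball of radius $\delta(\bs a)$ around $\bs x$ lies in the support of $H$. Hence $|\nu|-|\mu|\geq\delta(\bs a)$, and so
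\begin{equation}\label{eq:lower}
2\cQ(\bs x)\geq\delta(\bs a)|\bs x|.
\end{equation}
Write $\delta(y):=\delta((0,-y))$. By our assumptions on the walls, there are nonzero rational linear forms $l_1,\dots,l_m$ on $V$ with $\delta(y)\asymp\min_k\|l_k(y)\|$, where $\|\cdot\|$ is the distance to $\Z$. Since $|q^{\cQ(\nu,\mu)}e((\mu,z))|\leq|q|^{\cQ(\nu,\mu-y)}$, the coefficients of $\bs\Theta$ are holomorphic on the dense open set $\Omega:=\{(z,\tau):\delta(y)>0\}$, and for bounded $y$ they are
\begin{equation}\label{eq:bound}
\ll\left(1+\frac1{\delta(y)v}\right)^{2r+j}.
\end{equation}

\emph{Transformation laws.} The shift $\mu\mapsto\mu+\lambda$ proves \eqref{eq:ell} whenever $(0,\lambda),(0,\lambda')\in\Lambda$. The substitution $\tau\mapsto\tau+1$ multiplies $\Theta_{H,h}$ by $e(\cQ(h))$. For a Schwartz function $\psi$ on $U$ put
\[
\mathcal Z_h\psi(\bs a,\bs b):=\sum_{\bs n\in h}\psi(\bs n+\bs a)\,e\!\left(\left\langle\bs n+\tfrac12\bs a,\bs b\right\rangle\right).
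\]
Poisson summation reads
\begin{equation}\label{eq:poisson}
\mathcal Z_h\widehat\psi(-\bs b,\bs a)=|\Lambda^*/\Lambda|^{-\frac12}\sum_{h'}e(-\langle h,h'\rangle)\,\mathcal Z_{h'}\psi(\bs a,\bs b).
\end{equation}
Pairing $\mathcal Z_h\psi$ with a compactly supported test function of $(\bs a,\bs b)$ amounts to pairing $\psi$ with a Schwartz function. Thus \eqref{eq:poisson} holds for all tempered distributions $\psi$, as an identity of distributions in $(\bs a,\bs b)$. Take $\psi=H_\tau$ and use Lemma \ref{la:hecke}. Where $\delta(\bs a)\delta(\bs b)>0$, both sides are locally uniformly convergent series by \eqref{eq:lower}, so the identity holds pointwise there. Now
\[
\mathcal Z_hH_\tau((0,-y),(0,-x))=e\!\left(-\tfrac12(y,z)\right)\Theta_{H,h}(z,y;\tau),
\]
and we obtain
\[
\Theta_{H,h}\big|\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)=|\Lambda^*/\Lambda|^{-\frac12}\sum_{h'}e(-\langle h,h'\rangle)\,\Theta_{H,h'}
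\]
in weight $r+j$, at first for $X=y$. It follows for all $X$, because a polynomial in $y$ with holomorphic coefficients vanishes on an open set only if its coefficients do. Consequently, for each $\gamma\in\mathrm{SL}_2(\Z)$, we have
\begin{equation}\label{eq:weil}
\bs\Theta=\omega(\gamma)^{-1}\,\bs\Theta|\gamma
\end{equation}
on a dense open set. Here $\omega$ is the Weil representation of $\Lambda^*/\Lambda$, which is trivial on a principal congruence subgroup since $\Lambda$ has even rank \cite[Section 1.1]{Br}.

\emph{Continuation.} The right-hand side of \eqref{eq:weil} is holomorphic on $\gamma^{-1}\Omega$. Any two of these functions agree on a dense subset of their common domain, so they extend $\bs\Theta$ holomorphically to $\bigcup_\gamma\gamma^{-1}\Omega$. The matrix $\left(\begin{smallmatrix}1&0\\c&1\end{smallmatrix}\right)$ replaces $y$ by $y-cx$. Put $\varepsilon:=\max_{0\leq c\leq m}\delta(y-cx)$, and let $x$, $y$, $\Re(\tau)$, and $1/v$ be bounded. If $\varepsilon>0$, then \eqref{eq:bound} and \eqref{eq:weil} show that the coefficients of $\bs\Theta$ are $\ll\varepsilon^{-2r-j}e^{Cv}$.

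By the pigeonhole principle, there is a $k$ such that $\|l_k(y-cx)\|\ll\varepsilon$ for two different $c\in\{0,\dots,m\}$. Then $\|m!\,l_k(x)\|$ and $\|m!\,l_k(y)\|$ are $\ll\varepsilon$, and therefore
\[
\Delta_0:=\prod_{k=1}^m\vartheta(m!\,l_k(z);\tau)\ll\varepsilon e^{Cv}.
\]
So $\Delta_0^{2r+j}\bs\Theta$ is holomorphic and $O(e^{C'v})$ off the zeros of $\Delta_0$. It extends across them by Riemann's extension theorem. Together with \eqref{eq:weil}, this proves conditions (2) and (3).
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:quasi}}\label{sec:proof}

In this section $\Phi$ is any irreducible reduced root system, with any rational $W$-invariant inner product. Let
\[
Z:=\sum_{\alpha\in\Phi^+}\left[-\tfrac12,\tfrac12\right]\alpha,
\]
which is the convex hull of $W\rho$. We call $s\in V_\Q$ \emph{admissible} if it lies in the interior of $Z$ and is orthogonal to no root. With $\alpha^\vee:=2\alpha/(\alpha,\alpha)$, put
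\[
\Phi_s:=\{\alpha\in\Phi:(s,\alpha^\vee)\in\Z\},\qquad d_s:=|\Phi^+\setminus\Phi_s|-r.
\]
For a lattice $L$ with $Q\subset L\subset P$, define
\[
\cB_{s,L}(z;\tau):=\sum_{\mu\in L}b_\mu(\tau)e((\mu,z)),\qquad b_\mu(\tau):=\sum_{\nu\in P}m(\nu,\mu)\,q^{\cQ(\nu-s,\mu)}.
\]
We prove the following more general statement.

\begin{theorem}\label{thm:general}
Let $s$ be admissible.
\begin{enumerate}
\item The series $\cB_{s,L}$ converges absolutely for $y$ near $0$ and continues to a quasi-Jacobi form of index $-\frac12(z,z)$ with weights between $r$ and $r+d_s$. Its depth is exactly $d_s$, even after fixing any $\tau\in\mathbb H$.
\item There is a Jacobi form $f$ on $V_\C\times\C^{r+2}$, of weight $2r+d_s+2$ and negative definite index, such that $b_\mu=\coeff_{[\mu,\bs\ell]}f$ for all $\mu\in L$. Here $\bs\ell=(-\frac14,0,\dots,0)$, and the expansion is taken in the range \eqref{eq:range}.
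\end{enumerate}
\end{theorem}

There are three steps. We express $m(\nu,\mu)$ through kernels, then find the cancellation that determines the depth, and finally pass from quasi-Jacobi forms to Jacobi forms.

\subsection{Weight multiplicities}

Let $K(\beta)$ be the number of ways to write $\beta$ as an $\N_0$-linear combination of positive roots. Expanding the Weyl denominator gives Kostant's formula
\begin{equation}\label{eq:kostant}
m(\nu,\mu)=\sum_{w\in W}\sgn(w)K(w\nu-\mu-\rho).
\end{equation}
In particular, $m(\nu,\mu)=0$ unless $\nu-\mu\in\rho+Q$.

A \emph{tope} is a component of the complement in $V$ of the hyperplanes spanned by roots. Normalize Lebesgue measure on $V$ so that $Q$ has covolume one. For a subset $S\subset\Phi^+$ that spans $V$, the spline $T_S$ is the density of the image of Lebesgue measure under the map $\R_{\geq0}^S\to V$, $(t_\alpha)\mapsto\sum t_\alpha\alpha$. It is supported on the cone generated by $S$ and positive in its interior. On each tope $\mathfrak c$ it agrees with a homogeneous polynomial $T_S^{\mathfrak c}$ of degree $|S|-r$, which we also denote by $T_S^{[\xi]}$ for $\xi\in\mathfrak c$. Moreover, $\partial_\alpha T_S=T_{S\setminus\{\alpha\}}$ if $\alpha\in S$ and $S\setminus\{\alpha\}$ spans $V$.

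Let $\mathcal V$ be the finite set of characters $g:Q\to\C^\times$ for which the root subsystem $\Phi^g:=\{\alpha\in\Phi:g(\alpha)=1\}$ spans $V$. These characters have finite order. Put $S_g:=\Phi^g\cap\Phi^+$, $T_g:=T_{S_g}$, and
\[
\Td_g:=e^{-\partial_\rho}\prod_{\alpha\in S_g}\frac{\partial_\alpha}{1-e^{-\partial_\alpha}}\prod_{\alpha\in\Phi^+\setminus S_g}\frac1{1-g(\alpha)^{-1}e^{-\partial_\alpha}},
\]
viewed as a power series acting on polynomials. For every tope $\mathfrak c$ one has
\begin{equation}\label{eq:BV}
K(\xi-\rho)=\sum_{g\in\mathcal V}g(\xi-\rho)\left(\Td_gT_g^{\mathfrak c}\right)(\xi)\qquad\text{for }\xi\in(\rho+Q)\cap(\mathfrak c+Z).
\end{equation}
This is the formula of Brion and Vergne \cite{BV}. Its validity in the stated range, that is, for $\xi-\rho\in\mathfrak c-\sum_{\alpha\in\Phi^+}[0,1]\alpha$, is due to Dahmen and Micchelli \cite{DM} and to Szenes and Vergne \cite[Theorem 0.2]{SV}; see also \cite[Section 3.1]{DPV}. If $\mathfrak c$ is outside the cone generated by $\Phi^+$, both sides vanish.

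As walls in $U$ we take the preimages of the hyperplanes spanned by roots under the maps $(\nu,\mu)\mapsto w\nu-\mu$, $w\in W$. The following functions are the asymptotic weight multiplicities of Heckman \cite{He}.

\begin{lemma}\label{la:kernel}
Let $W^g$ be the Weyl group of $\Phi^g$ and let $w\in W$. Then
\[
H_{g,w}(\nu,\mu):=\sum_{w'\in W^g}\sgn(w')\,T_g(w'w\nu-\mu)
\]
is a kernel of degree $|S_g|-r$.
\end{lemma}

\begin{proof}
Each summand is annihilated by $\Box$ because $w'w$ is orthogonal. Only the support condition remains to be checked. If $t\in V_\C$ has strictly dominant real part, then
\[
\int_VH_{g,w}(\nu,\mu)e^{(\mu,t)}d\mu=\frac{\sum_{w'\in W^g}\sgn(w')e^{(w'w\nu,t)}}{\prod_{\alpha\in S_g}(\alpha,t)}.
\]
The right-hand side is entire in $t$, since its numerator is antisymmetric under $W^g$. It is $O(e^{|\nu||\Re(t)|})$, since division by a linear form preserves such a bound for entire functions, by the maximum principle. By the Paley--Wiener--Schwartz theorem and the injectivity of the Laplace transform, $H_{g,w}(\nu,\cdot)$ is supported in $|\mu|\leq|\nu|$.
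\end{proof}

Let $y$ be generic and so small that $ws-y\in Z$ for all $w\in W$. For $\xi\in V$ define the polynomial
\begin{equation}\label{eq:R}
R_\xi(X):=\sum_{\substack{w\in W\\ \xi+ws\in\rho+Q}}\sgn(w)\sum_{g\in\mathcal V}g(\xi+ws-\rho)\left(\Td_gT_g^{[\xi+y]}\right)(X+ws),
\end{equation}
and let $R_{\xi,j}$ be its homogeneous part of degree $j$. Only finitely many different polynomials occur. Further, $R_\xi=0$ unless $\xi$ lies in a fixed lattice and $\xi+y$ lies in the cone generated by $\Phi^+$.

\begin{proposition}\label{prop:decomp}
The series $\cB_{s,L}$ converges absolutely for $y$ near $0$. It equals a finite sum $\sum_{j\geq0}\Theta_{r+j}(z,0;\tau)$ with $\Theta_{r+j}\in\cJ_{r+j,M}$ and $M(z)=-\frac12(z,z)$. For $y$ as above,
\begin{equation}\label{eq:coeff}
\Theta_{r+j}(z,X;\tau)=\sum_{\mu\in L}e((\mu,z))\sum_\xi R_{\xi,j}(\xi+X)\,q^{\frac12|\xi|^2+(\xi,\mu)}.
\end{equation}
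\end{proposition}

\begin{proof}
Let $(\nu,\mu)\in P\times L$ with $\nu-\mu\in\rho+Q$, and put $n:=\nu-s$. Consider the polynomial on $U$ given by
\[
m_{\nu,\mu}(n',\mu'):=\sum_{w\in W}\sgn(w)\sum_{g\in\mathcal V}g(w\nu-\mu-\rho)\left(\Td_gT_g^{[wn-\mu+y]}\right)(wn'-\mu'+ws).
\]
Since $w\nu-\mu=(wn-\mu+y)+(ws-y)$ and $ws-y\in Z$, equations \eqref{eq:kostant} and \eqref{eq:BV} give $m(\nu,\mu)=m_{\nu,\mu}(n,\mu)$.

For $w'\in W^g$, the vector $w'w\nu-w\nu$ lies in $\Z\Phi^g$. Thus $g(w\nu-\mu-\rho)$ depends only on the coset $W^gw$, and
\[
m_{\nu,\mu}=\sum_{g\in\mathcal V}\ \sum_{w\in W^g\backslash W}\sgn(w)\,g(w\nu-\mu-\rho)\,\mathcal D_gH_{g,w}^{[n,\mu-y]}.
\]
Here $\mathcal D_g$ is obtained from $\Td_g$ by replacing each $\partial_\beta$ with $\partial_{(0,-\beta)}$ and multiplying by $e^{\partial_{(s,0)}}$. The part $m_{\nu,\mu,j}$ of degree $j$ arises from the terms of order $|S_g|-r-j$ in $\mathcal D_g$. Distributional derivatives of a kernel, of order at most its degree, are kernels. Hence $m_{\nu,\mu,j}=H^{[n,\mu-y]}$ for a kernel $H$ of degree $j$ that depends only on the class of $(\nu,\mu)$ modulo a fixed lattice. By Proposition \ref{prop:theta},
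\[
\Theta_{r+j}(z,X;\tau):=\sum_{\nu,\mu}m_{\nu,\mu,j}(n,\mu-X)\,q^{\cQ(n,\mu)}e((\mu,z))
\]
converges absolutely and defines an element of $\cJ_{r+j,M}$. The sum over $j$ at $X=0$ is $\cB_{s,L}$. Domains of absolute convergence are convex, so $\cB_{s,L}$ also converges for small non-generic $y$. Finally, the substitution $\xi=wn-\mu$ gives \eqref{eq:coeff}, because $\cQ(n,\mu)=\frac12|\xi|^2+(\xi,\mu)$.
\end{proof}

\subsection{The depth}

The terms of \eqref{eq:R} have degree up to $|\Phi^+|-r$. The alternating sum removes one degree for each positive root in $\Phi_s$.

\begin{lemma}\label{la:degree}
We have $d_s\geq0$ and $\max_\xi\deg R_\xi=d_s$.
\end{lemma}

\begin{proof}
A regular weight has length at least $|\rho|>|s|$, so $s\notin P$ and $\Phi_s\neq\Phi$. The span of $\Phi\setminus\Phi_s$ is stable under the reflections in $\Phi_s$ and under those in $\Phi\setminus\Phi_s$. By irreducibility it is $V$, and hence $d_s\geq0$.

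The stabilizer of a point in the affine Weyl group $W\ltimes Q$ is generated by reflections. Thus $\{w\in W:ws-s\in Q\}$ is the Weyl group $W_s$ of $\Phi_s$. Replacing $s$ by $ws$ preserves $d_s$ and multiplies $R_\xi$ by $\sgn(w)$. It therefore suffices to consider $\xi\in\rho-s+Q$, in which case $w$ runs over $W_s$ in \eqref{eq:R}.

As $s$ is regular and integral for $\Phi_s$, Weyl's character and dimension formulas give
\[
\sum_{w\in W_s}\sgn(w)e^{ws-s}=A\prod_{\alpha\in\Phi_s\cap\Phi^+}\left(1-e^{-\alpha}\right)
\]
in the group ring $\Z[Q]$, where the coefficients of $A$ have nonzero sum $a$. Let $A_g$ be the image of $A$ under $e^\beta\mapsto g(\beta)e^{\partial_\beta}$. If $\mathfrak c$ is the tope containing $\xi+y$, then
\[
R_\xi=\sum_{g\in\mathcal V}g(\xi+s-\rho)P_g^{\mathfrak c},\qquad P_g^{\mathfrak c}:=A_g\,e^{\partial_s}\Td_g\prod_{\alpha\in\Phi_s\cap\Phi^+}\left(1-g(\alpha)^{-1}e^{-\partial_\alpha}\right)T_g^{\mathfrak c}.
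\]
Each factor with $\alpha\in S_g$ lowers the degree. Hence $\deg P_g^{\mathfrak c}\leq|S_g\setminus\Phi_s|-r\leq d_s$.

Now choose $\mathfrak c$ inside the cone generated by $\Phi^+\setminus\Phi_s$. For the trivial character, the part of $P_g^{\mathfrak c}$ of degree $d_s$ is $a\,T^{\mathfrak c}_{\Phi^+\setminus\Phi_s}\neq0$. As $\xi+y$ varies in $\mathfrak c$, the vector $\xi+s-\rho$ meets every coset of every sublattice of $Q$. Linear independence of characters now shows that $R_{\xi,d_s}\neq0$ for some $\xi$.
\end{proof}

The next lemma excludes cancellation between different $\xi$.

\begin{lemma}\label{la:asymp}
Fix $\tau$. Let $c_\xi\in\C$ be of polynomial growth, not all zero, and supported in the intersection of a lattice with a translate of the cone generated by $\Phi^+$. Every nonempty open subcone of the dominant chamber contains some $\mu_0\in Q$ for which there is a $\xi_0$ with $c_{\xi_0}\neq0$ and
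\[
\sum_\xi c_\xi\,q^{\frac12|\xi|^2+(\xi,N\mu_0+\mu)}\sim c_{\xi_0}\,q^{\frac12|\xi_0|^2+(\xi_0,N\mu_0+\mu)}\qquad(N\to\infty)
\]
for every $\mu\in Q$.
\end{lemma}

\begin{proof}
For strictly dominant $\mu_0$, the function $(\cdot,\mu_0)$ has finite sublevel sets on the support of $c$, locally uniformly in $\mu_0$. After a small perturbation and a rescaling, we may assume that $\mu_0\in Q$ and that the minimum is attained at a single point $\xi_0$. The claim follows by dominated convergence.
\end{proof}

\subsection{Quasi-Jacobi forms as Fourier coefficients of Jacobi forms}

Constant terms of elliptic functions are known to give quasimodular forms of mixed weight; see for instance \cite{GM}. We need a statement in the opposite direction, with control of the index.

\begin{proposition}\label{prop:lift}
Let $\phi$ be a quasi-Jacobi form on $V_\C$ of negative definite index $M$, with weights at most $k$. There is a Jacobi form $f(z,t_0,\dots,t_{r+1};\tau)$ of weight $k+r+2$ and negative definite index such that $\phi$ is the coefficient of $e(-\frac{t_0}4)$ in the Fourier expansion of $f$ with respect to $\bs t$. The expansion is taken for small generic $y$ and
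\begin{equation}\label{eq:range}
-\tfrac34v<\Im(t_0)<-\tfrac12v,\qquad-\tfrac12v<\Im(t_j)<-\tfrac14v\quad(1\leq j\leq r+1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\theta(u):=\sum_{n\in\Z}q^{n^2/2}e(nu)$ and $D_u:=\frac1{2\pi i}\partial_u$. Put
\[
\Psi_n(u):=\theta(u)D_u^n\frac1{\theta(u)},\qquad\mathcal K(u,t):=D_t\log\frac{\vartheta(t+u)\vartheta(t-u)}{\theta(t)^2\theta(u)^2}.
\]
We first realize $\Psi_n$ as a constant term. The function $\mathcal K$ is a Jacobi form of weight one and index zero, so
\[
\kappa_n(u,t):=\frac{\theta(u)}{\theta(t)}D_u^n\mathcal K(u,t)
\]
is a Jacobi form of weight $n+1$ and index $\frac12(u^2-t^2)$. Let $|\Im(u)|<c<\frac v2$, and let $I_\pm$ be the integral of $\mathcal K(u,t)/\theta(t)$ over $t\in\pm ic+[0,1]$. The integrand is odd and $1$-periodic, so $I_+=-I_-$. Modulo $\Z$, its only poles between the two lines are at $t=\pm u$, and the residue theorem gives $I_--I_+=2/\theta(u)$. Thus $I_-=1/\theta(u)$. Differentiating in $u$ shows that the constant term of $\kappa_n(u,t)$ on $\Im(t)=-c$ is $\Psi_n(u)$.

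Applying \eqref{eq:shift} with $\lambda=(\frac14,\frac14)$ and setting $u=0$, we see that
\[
\kappa_n^*(t):=e\!\left(-\tfrac t4\right)\kappa_n\!\left(\tfrac\tau4,t+\tfrac\tau4\right)
\]
is a Jacobi form of weight $n+1$ and index $-\frac12t^2$. Its coefficient of $e(-\frac t4)$ in the range $-\frac34v<\Im(t)<-\frac12v$ is $\Psi_n(\frac\tau4)$.

Next we express $\phi$ through the $\Psi_n$. Choose rational linear coordinates $u_1,\dots,u_r$ of $z$, scaled so that $M(z)+\frac12\sum_{j=1}^ru_j^2$ is negative definite. Put $u_0:=\frac\tau4$ and $u_{r+1}:=0$. The transformation laws of $\theta$ show that $\cE(u):=-D_u\log\theta(u)$ satisfies $\cE(u)-X\in\cJ_{1,0}$. Hence $\cE(\frac\tau4)-\frac14$ is modular of weight one. With $\mathcal G:=(D_u\cE)(0)$, it also follows that $D_u\cE-\mathcal G$ is a Jacobi form of weight two and index zero. Set
\[
\cE_0:=\tfrac14,\qquad\cE_j:=\cE(u_j)\quad(1\leq j\leq r),\qquad\cE_{r+1}:=\cE(0)=0 .
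\]
By Taylor's formula, $\sum_{n\geq0}\Psi_n\frac{Y^n}{n!}=\exp\big(\sum_{n\geq1}D_u^{n-1}\cE\,\frac{Y^n}{n!}\big)$. Therefore
\[
\exp\!\left(\cE_jY_j+\tfrac12\mathcal GY_j^2\right)=\sum_{n\geq0}U_{j,n}Y_j^n\ \sum_{n\geq0}\Psi_n(u_j)\frac{Y_j^n}{n!}\qquad(0\leq j\leq r+1),
\]
where $U_{j,n}$ is a Jacobi form in $z$ of weight $n$ and index zero. For $j=r+1$ all three series are even. Multiply these identities and substitute $Y_{r+1}^2=-Y_0^2-\dots-Y_r^2$, which removes $\mathcal G$ from the left-hand side. Comparing coefficients, we find that each monomial of degree $n$ in $\cE_0,\dots,\cE_r$ is a finite sum of products $\prod_{j=0}^{r+1}\Psi_{n_j}(u_j)$, multiplied by Jacobi forms of index zero and weight $n-\sum_jn_j$.

Write $\phi=\sum_{k'\leq k}\Theta_{k'}(z,0)$ and expand each $\Theta_{k'}$ in $X$ around the point $(\cE_1,\dots,\cE_r)$. At this point, a derivative of order $n$ is a Jacobi form of weight $k'-n$ and index $M$. Inserting the factor $1=(4\cE_0)^{k-k'}$, we see that $\phi$ is a polynomial in $\cE_0,\dots,\cE_r$ whose coefficients in degree $n$ are Jacobi forms of weight $k-n$. Hence
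\[
\phi=\sum_{\bs n}\varphi_{\bs n}(z)\prod_{j=0}^{r+1}\Psi_{n_j}(u_j),
\]
a finite sum in which $\varphi_{\bs n}$ is a Jacobi form of weight $k-\sum_jn_j$ and index $M$. The function
\[
f(z,\bs t):=\sum_{\bs n}\varphi_{\bs n}(z)\,\kappa^*_{n_0}(t_0)\prod_{j=1}^{r+1}\kappa_{n_j}(u_j,t_j)
\]
has the required coefficient. It is a Jacobi form of weight $k+r+2$ and of the negative definite index $M(z)+\frac12\sum_{j=1}^ru_j^2-\frac12\sum_{j=0}^{r+1}t_j^2$.
\end{proof}

\subsection{Combining the results}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:coeff} and Lemma \ref{la:degree}, we have $\Theta_{r+j}=0$ for $j>d_s$, and $\Theta:=\sum_j\Theta_{r+j}$ has degree at most $d_s$ in $X$. The part of degree $d_s$ of its $\mu$-th Fourier coefficient is
\[
\sum_\xi R_{\xi,d_s}(X)\,q^{\frac12|\xi|^2+(\xi,\mu)}.
\]
By Lemma \ref{la:degree} we can fix $X$ so that the numbers $R_{\xi,d_s}(X)$ are not all zero. For each $\tau$, Lemma \ref{la:asymp} then shows that the sum is nonzero for some $\mu\in Q$. This proves (1), and (2) follows from Proposition \ref{prop:lift}.
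\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:quasi}]
For $p\geq2$, the vector $s=\frac\rho p$ is admissible. In the simply-laced case $(\rho,\alpha^\vee)$ is the height of $\alpha$, so $d_s=d_p$. Apply Theorem \ref{thm:general} with $L=P$ and the inner product $p(\cdot,\cdot)$, and then replace $z$ by $\frac zp$.
\end{proof}

\section{The number of elliptic variables and the proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

We have $d_p=0$ if and only if $p$ divides the height of every non-simple positive root. There is a root of height two if $r\geq2$, and one of height three if $r\geq3$. So $d_p=0$ exactly for $\Phi=A_1$ and $(\Phi,p)=(A_2,2)$, and the first assertion of Theorem \ref{thm:sharp} follows from Theorem \ref{thm:quasi}.

For the rest of this section assume that $d_p>0$ and fix $\tau$. We rescale the inner product as above, and let $\phi:=\cB_{\rho/p,Q}$, with coefficients $b_\mu$, index $M$, and associated polynomial $\Theta$. Then $\Theta$ is not constant in $X$, so $\phi\neq0$ by \eqref{eq:recover}. Moreover, $b_{w\mu}=b_\mu$ for $w\in W$, and $b_\mu\to0$ as $|\mu|\to\infty$. By \eqref{eq:coeff}, Lemma \ref{la:asymp} applies to the $b_\mu$, with $c_\xi=R_\xi(\xi)$.

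\begin{proof}[Proof of Theorem \ref{thm:sharp} (1)]
Suppose that $f$ exists. A linear combination of translates of $f$ by rational vectors retains exactly the coefficients indexed by $\iota(Q)$. After multiplication by an exponential and an affine change of $z$, we obtain a meromorphic function with an expansion
\begin{equation}\label{eq:psi}
\psi(z)=\sum_{\mu\in Q}q^{A(\mu)}b_\mu\,e((\mu,z)),
\end{equation}
where $A$ is a rational quadratic form. For $\lambda$ in some lattice, it satisfies
\begin{equation}\label{eq:psiell}
\psi(z+\lambda\tau)=C_\lambda\,e((\beta_\lambda,z))\,\psi(z)
\end{equation}
with $C_\lambda\in\C^\times$ and $\beta_\lambda\in Q$. By Lemma \ref{la:asymp} and $W$-invariance, $\log|b_{N\mu_0}|=O(N)$ for a dense set of directions $\mu_0$. Since \eqref{eq:psi} converges somewhere, $A$ is positive semidefinite.

Assume that $A\neq0$, and choose a lattice vector $\lambda\neq0$ orthogonal to the radical of $A$. Then $A(\mu)+(\mu,\lambda)$ is bounded below. Thus \eqref{eq:psi} converges for $y$ near $0$ and near $\lambda$, and it represents $\psi$ there because its domain of convergence is convex. Comparing coefficients in \eqref{eq:psiell} gives
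\[
b_{\mu-\beta_\lambda}=C\,q^{l(\mu)}b_\mu,\qquad l(\mu):=(\mu,\lambda)+2A(\mu,\beta_\lambda),
\]
for some $C\neq0$. By Lemma \ref{la:asymp}, the ratio $b_{N\mu_0-\beta_\lambda}/b_{N\mu_0}$ has a finite nonzero limit for a set of $\mu_0$ that spans $V$. Hence $l=0$, and in particular $\beta_\lambda\neq0$. But then $b_{\mu-N\beta_\lambda}=C^Nb_\mu$ for all $N\in\Z$. This is impossible, since the coefficients tend to zero and are not all zero.

Thus $A=0$ and $\psi=\phi$. By \eqref{eq:recover} and \eqref{eq:psiell}, for almost all $z$ and all $\lambda$ in a lattice, $\log|\Theta(z,-N\lambda)|$ is a polynomial in $N\in\Z$. Since $\Theta(z,-N\lambda)$ is itself a polynomial in $N$, it is constant. So $\Theta$ is independent of $X$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} (2)]
Suppose that $f(z,\bs t)$ satisfies \eqref{eq:main} with $\bs t\in\C^k$ and $k<r$. As before, we may assume that only $\mu\in Q$ occur in its expansion. We add a rational linear function of $z$ to $\bs t$ and rescale $\bs t$, so that the index becomes $M_1(z)+M_2(\bs t)$ and the elliptic law holds for all shifts of $\bs t$ by $\Z^k\tau+\Z^k$. The relevant Fourier coefficient is then
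\[
B(z):=\int f(z,\bs t)e(-\bs\ell\cdot\bs t)\,d\bs t=e(l(z))\,\phi(z),
\]
where $l$ is a rational linear form and the integral is over a translate of $\R^k/\Z^k$.

We evaluate this integral by iterated residues, for $z$ with generic $y$. The poles in $\bs t$ lie on hyperplanes whose imaginary parts form a locally finite, periodic arrangement in $\R^k$. Choose $\bs e\in\Z^k$ parallel to none of them, and move the torus of integration to infinity in the direction $\bs e\tau$. After a small perturbation of its starting point, it crosses one real hyperplane at a time. Since $M_2$ is negative definite, $f(z,\bs t+\bs n\tau)\ll e^{-c|\bs n|^2}$ for $\bs n\in\Z^k$ and some $c>0$, locally uniformly off the poles. Hence $B(z)$ is the sum of the integrals of the residues over the $(k-1)$-dimensional tori that are encountered. These tori are the translates by $\N_0\bs e\tau$ of finitely many. Repeat the procedure inside each polar hyperplane, using the same direction for all translates of a torus. After $k$ steps we arrive at
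\begin{equation}\label{eq:residues}
B=\sum_{j=1}^mB_j,\qquad B_j(z):=\sum_{\bs n\in N_j}\varrho_j(z,\bs n).
\end{equation}
Here $N_j\subset\Z^k$ is the monoid generated by the $k$ linearly independent directions used. The term $\varrho_j(z,\bs n)$ is a fixed multiple of an iterated residue of the integrand at $\bs t=L_jz+\bs c_j+\bs n\tau$, where $L_j$ is a rational linear map. Up to translation only finitely many hyperplanes are involved, so the same choices work for all nearby $z$. By the elliptic law in $\bs t$, the term $\varrho_j(z,\bs n)$ is the product of $q^{-M_2(\bs n)}$, the exponential of a linear function of $\bs n$, and a polynomial in $\bs n$ with coefficients meromorphic in $z$. Therefore $\sum_{\bs n\in\Z^k}|\varrho_j(z,\bs n)|$ converges locally uniformly off the poles, and \eqref{eq:residues} holds on all of $V_\C$.

Put $(\mathsf T_\lambda h)(z):=q^{M_1(\lambda)}e(2M_1(\lambda,z))h(z+\lambda\tau)$. For $\lambda$ in a suitable lattice, $\mathsf T_\lambda$ fixes $f$ and all $L_j\lambda$ are integral. Then $\mathsf T_\lambda\varrho_j(\cdot,\bs n)=\varrho_j(\cdot,\bs n+L_j\lambda)$, which has two consequences.
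\begin{itemize}
\item[(a)] For almost all $z$, the value $(\mathsf T_\lambda B)(z)$ is bounded as a function of $\lambda$.
\item[(b)] As $k<r$, there are lattice vectors $\lambda_j\neq0$ with $L_j\lambda_j=0$, and $\prod_j(\mathsf T_{\lambda_j}-1)B=0$. So the functions $\mathsf T_\lambda B$ are linearly dependent.
\end{itemize}
On the other hand, with $M':=M_1-M$, equation \eqref{eq:recover} gives
\[
(\mathsf T_\lambda B)(z)=q^{M'(\lambda)+l(\lambda)}e(l(z))\,e(2M'(\lambda,z))\,\Theta(z,-\lambda).
\]
The function $e(2M'(\lambda,z))\Theta(z,-\lambda)$ is a nonzero generalized eigenvector of the translation by $\lambda'\tau$ of index $M$, with eigenvalue $q^{2M'(\lambda,\lambda')}$. If $M'$ is nondegenerate, these functions are therefore linearly independent, contrary to (b). Otherwise, take a lattice vector $\lambda\neq0$ in the radical of $M'$. By (a), $q^{Nl(\lambda)}\Theta(z,-N\lambda)$ is bounded for $N\in\Z$, so $\Theta(z,-N\lambda)$ is constant in $N$. Thus $\phi$ satisfies the elliptic law of index $M$ for $\lambda$. By $W$-invariance it does so on the lattice generated by $W\lambda$, which has full rank. Again $\Theta$ is independent of $X$, a contradiction.
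\end{proof}

\section{A rank two formula and the proof of Theorem \ref{thm:A2}}\label{sec:A2}

We use Kronecker's identity (see \cite[Section 3]{Za}) in the form
\begin{equation}\label{eq:kronecker}
\mathcal F(t_1,t_2;\tau)=\frac12\sum_{n_1,n_2\in\Z}\left(\sgn\!\left(n_1+\tfrac{\Im(t_2)}v\right)+\sgn\!\left(n_2+\tfrac{\Im(t_1)}v\right)\right)q^{n_1n_2}e(n_1t_1+n_2t_2).
\end{equation}
It is usually stated for $0<\Im(t_j)<v$, and extends to all $\Im(t_j)\notin v\Z$ because both sides obey the same elliptic law.

\begin{proof}[Proof of Theorem \ref{thm:A2}]
For $A_2$, the set $\mathcal V$ contains only the trivial character, the operator $\Td_1$ fixes linear polynomials, and $T_1(\xi)=\max(0,\min(\xi_1,-\xi_3))$. A tope $\mathfrak c$ is determined by the signs $\sigma_b$ of the coordinates $\xi_b$. Checking the six sign patterns gives
\[
T_1^{\mathfrak c}(\xi)=\frac1{12}\sum_{b=1}^3(\xi_b-\xi_{b+1})\sigma_b\sigma_{b+1}+\frac14(\sigma_1\xi_1-\sigma_2\xi_2+\sigma_3\xi_3)+\frac16(\xi_1-\xi_3).
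\]
Let $\nu,\mu\in P$ with $\nu-\mu\in Q=\rho+Q$, and let $y$ be small and generic. Put $x_{ab}:=\nu_a-\mu_b$ and $\sigma_{ab}:=\sgn(x_{ab}+\frac1p(y_b-\rho_a))$. By \eqref{eq:kostant} and \eqref{eq:BV}, $m(\nu,\mu)$ is the alternating sum over $\pi\in S_3$ of the above expression, with $\xi_b=x_{\pi(b),b}$ and $\sigma_b=\sigma_{\pi(b),b}$. The terms that involve only one index $b$ cancel. With $\epsilon_{a,a\pm1}:=\pm1$, we are left with
\begin{align*}
m(\nu,\mu)&=\frac1{24}\sum_{a\neq a',\ b\neq b'}\epsilon_{aa'}(x_{ab'}-x_{a'b})\sigma_{ab'}\sigma_{a'b}\\
&=\frac13\sum_{a,b=1}^3(\nu_a+\mu_b)\,\frac{\sigma_{a,b+1}+\sigma_{a,b+2}}2\cdot\frac{\sigma_{a+1,b}-\sigma_{a+2,b}}2,
\end{align*}
where the second line uses $x_{ab'}-x_{a'b}=(\nu_a+\mu_b)-(\nu_{a'}+\mu_{b'})$.

For fixed $a$ and $b$, the coordinates $\bs n:=(x_{a,b+1},x_{a,b+2},x_{a+1,b},-x_{a+2,b})$ identify the set of pairs $(\nu,\mu)$ with $\Z^4$, and
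\[
\cQ(\nu,\mu)=n_1n_2+n_3n_4,\qquad\nu_a+\mu_b=\tfrac13(n_1+n_2-n_3+n_4).
\]
Polarizing the first identity gives $(\mu,z)-(\nu,\rho)\tau=\sum_jn_jt_j$, where $t_1,\dots,t_4$ are the arguments of $\mathcal H$ in the theorem. Since
\[
\cB(z;\tau)=q^{\frac1p}\sum_{\nu,\mu}m(\nu,\mu)\,q^{p\cQ(\nu,\mu)}e\big((\mu,z)-(\nu,\rho)\tau\big),
\]
the claim follows by applying \eqref{eq:kronecker} twice, with $p\tau$ in place of $\tau$.
\end{proof}

\section{Further characters and the value at $z=0$}\label{sec:further}

Theorem \ref{thm:general} also covers the series that Feigin and Tipunin \cite{FT} attach to modules of their $W$-algebras. These correspond to $s=\frac1p\sum_js_j\omega_j$, where the $\omega_j$ are the fundamental weights and $s_j\in\{1,\dots,p\}$. Unless all $s_j$ equal $p$, the vector $\rho-s$ is dominant and nonzero. It is then a strictly positive combination of the simple roots, so $s$ is admissible. The depth in this case is $\#\{\alpha\in\Phi^+:p\nmid\sum_js_j(\omega_j,\alpha^\vee)\}-r$.

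The second question in \cite[Section 1]{C2} concerns modularity after the elliptic variables are specialized. We obtain the following.

\begin{corollary}
For admissible $s$, the function $\cB_{s,L}(0;\tau)$ is a sum of weakly holomorphic quasimodular forms on a congruence subgroup, of weights between $r$ and $r+d_s$.
\end{corollary}

\begin{proof}
Write $\cB_{s,L}=\sum_k\Theta_k(z,0;\tau)$ as in Section \ref{sec:proof}. Choose $z_0\in V_\Q$ on which none of the linear forms in condition (3) vanishes. Let $g_k(\tau,Y)$ be the constant term of the Laurent expansion at $u=0$ of
\[
e\!\left(YM(z_0)u^2\right)\Theta_k(uz_0,Yuz_0;\tau).
\]
By condition (3), this is a polynomial in $Y$ whose coefficients are holomorphic on $\mathbb H$ and grow at most exponentially at the cusps. Condition (2), with $X=\frac{cz}{c\tau+d}$, gives
\[
(c\tau+d)^{-k}g_k\!\left(\frac{a\tau+b}{c\tau+d},0\right)=g_k\!\left(\tau,\frac c{c\tau+d}\right).
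\]
So $g_k(\tau,0)$ is quasimodular of weight $k$. As $\cB_{s,L}$ is holomorphic at $z=0$, its value there is $\sum_kg_k(\tau,0)$.
\end{proof}

\end{document}
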